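\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ind}{\mathrel{\ooalign{\hidewidth$\mid$\hidewidth\cr\raisebox{-.7ex}{$\smile$}}}}
\newcommand{\cind}{\ind^{K^{*}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\NTP}{\mathrm{NTP}}
\newcommand{\PM}{\mathrm{PM}^{(2)}}
\newcommand{\Q}{\mathbb{Q}}

\title{Symmetric Conant-Independence below $\SOP_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

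\begin{document}

\begin{abstract}
Mutchnik proved that every theory with symmetric Conant-independence is $\NSOP_4$. We strengthen this in two directions. First, we show that symmetry excludes a tree property $\TP_\theta$ lying strictly between $\SOP_3$ and $\SOP_4$. We characterize $\NTP_\theta$ by an independence theorem, and give an $\NSOP_4$ theory no expansion of which has symmetric Conant-independence.

Second, we show that under symmetry a definable relation with an infinite chain contains a homomorphic image of every directed graph with no directed cycle of length at most three. This class of graphs is optimal. It follows that the theory is $\NSOP_r$ for every real $r>3$, and is either $\NSOP_1$ or $\PM$.

Finally, we show that symmetry is not preserved under reducts, so it is not equivalent to omitting any configuration of formulas.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

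The bottom of the $\NSOP_n$ hierarchy is now understood. By theorems of Mutchnik \cite{NSOP2} and Chernikov \cite{Che26}, the classes $\NSOP_1$, $\NSOP_2$ and $\NSOP_3$ coincide, and by Kaplan and Ramsey \cite{KR} this class is characterized by symmetry of Kim-independence. For the next level, Mutchnik \cite{GFA} proposed \emph{Conant-independence}. He showed that it is symmetric in many strictly $\NSOP_4$ theories, and that its symmetry implies $\NSOP_4$ \cite[Theorem 6.2]{GFA}. He asked whether the converse holds, and whether symmetry alone makes a theory either simple or $\TP_2$ \cite[Problems 6.3, 6.4]{GFA}. Both are cases of the following.

\begin{problem}
What restrictions does symmetry of Conant-independence place on the formulas of a theory? Do they go beyond $\NSOP_4$?
\end{problem}

Recent work suggests what to look for. Mutchnik \cite{Approx} defined $\NSOP_r$ for real $r$, and left open whether $\NSOP_4$ implies $\NSOP_r$ for $3<r<4$. In \cite{Appl} he isolated a more general question, which at this level reads as follows.

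\begin{problem}\label{prob:graphs}
In an $\NSOP_4$ theory, does every definable relation with an infinite chain contain every directed graph with no directed cycle of length at most three?
\end{problem}

Positive answers are given in \cite{Approx,Appl} for $\NSOP_1$ theories and, at the quantifier-free level, for classes defined by finitely many forbidden weak substructures. Bailetti \cite{Bai26} conjectured that every $\NSOP$ theory is either $\NSOP_3$ or $\PM$, where $\PM$ is a property implying both $\SOP_3$ and $\TP_2$. He proved this for the free amalgamation theories of Conant \cite{Co} satisfying a normality condition, and for $\NSOP_n$ theories conditionally on the general hypothesis of \cite{Appl}. Under witnessing assumptions, Miguel-G\'omez \cite{MG} proved a dichotomy between $\NSOP_1$ and the property $\mathrm{BTP}$. Our results assume only symmetry. They require no stationary independence relation and no form of Kim's lemma.

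The paper is organized as follows. In Section 3 we extract an amalgamation lemma from the proof of \cite[Theorem 6.2]{GFA}. We then define $\TP_\theta$, a tree version of $\SOP_4$, and show that symmetry implies its negation $\NTP_\theta$ (Theorem \ref{thm:tree}). We also show that $\NTP_\theta$ is equivalent to an independence theorem for Conant-independence (Theorem \ref{thm:char}).

In Section 4 we answer Problem \ref{prob:graphs} positively for all theories with symmetric Conant-independence. The induction requires a stronger statement, of higher arity: an indiscernible system of models can be copied onto the cliques of any such graph (Theorem \ref{thm:graphs}).

In Section 5 we give two examples. The first is $\NSOP_4$ and has $\TP_\theta$. The second has symmetric Conant-independence, while one of its reducts does not.

In Section 6 we conclude that
$$\NSOP_1\subsetneq\{T:\ \cind\text{ is symmetric}\}\subsetneq\NTP_\theta\subsetneq\NSOP_4 .$$
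So Theorem \ref{thm:tree} is strictly stronger than \cite[Theorem 6.2]{GFA}. We also deduce $\NSOP_r$ for all $r>3$, and Bailetti's dichotomy, from symmetry. We do not settle Problem \ref{prob:graphs} for arbitrary $\NSOP_4$ theories.

\section{Preliminaries}

We work in a monster model $\mathbb M$ of a complete theory $T$, and $M$ denotes a small model. Tuples may be infinite and formulas may have parameters. An \emph{invariant Morley sequence} over $M$ is a Morley sequence in a global $M$-invariant type. It is a \emph{coheir sequence} if the type can be taken finitely satisfiable in $M$. Equivalently, a coheir sequence is an $M$-indiscernible sequence $(b_i)_{i<\omega}$ with each $\tp(b_i/Mb_{<i})$ finitely satisfiable in $M$.

\begin{definition}[\cite{GFA}]
A formula $\varphi(x,b)$ \emph{Conant-divides} over $M$ if $\{\varphi(x,b_i)\}_{i<\omega}$ is inconsistent for all invariant Morley sequences $(b_i)$ over $M$ with $b_0=b$. It \emph{Conant-forks} if it implies a finite disjunction of such formulas. We write $a\cind_M b$ if no formula of $\tp(a/Mb)$ Conant-forks over $M$.
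\end{definition}

\begin{fact}[{\cite[Fact 6.1]{GFA}}]\label{fact:coheir}
A formula $\varphi(x,b_0)$ which Conant-forks over $M$ is inconsistent along every coheir sequence $(b_i)$ over $M$. Hence if such a sequence is $Ma$-indiscernible, then $a\cind_M b_0$.
\end{fact}

An \emph{infinite chain} for $R(x,y)$ is a sequence with $R(a_i,a_j)$ for all $i<j<\omega$. A directed graph $H$ \emph{maps to} $R$ if there are tuples $(c_v)_{v\in H}$, not necessarily distinct, with $R(c_u,c_v)$ whenever $u\to v$.

\begin{definition}[\cite{Sh96,Approx}]
For an integer $n\geq3$, $T$ is $\NSOP_n$ if the directed $n$-cycle maps to every definable relation with an infinite chain. For a real $r\geq 3$, $T$ is $\NSOP_r$ if the same holds for the graph on $\mathbb R/r\mathbb Z$ with edges $u\to u+t$ for $0<t\leq1$.
\end{definition}

\begin{definition}[{see \cite[Section 2]{Bai26}}]
A formula $\varphi(x,y)$ is $\PM$ if for every finite graph $\Gamma$ there are $(b_v)_{v\in\Gamma}$ such that $\{\varphi(x,b_v)\}_{v\in C}$ is consistent for each clique $C$, while $\varphi(x,b_u)\wedge\varphi(x,b_v)$ is inconsistent for distinct non-adjacent $u,v$. A theory is $\PM$ if some formula is.
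\end{definition}

The next two facts are used only in Section 6.

\begin{fact}[\cite{NSOP2,Che26}]\label{fact:123}
A theory is $\NSOP_1$ if and only if it is $\NSOP_3$.
\end{fact}

\begin{fact}[{\cite[Sections 3 and 4]{GFA}}]\label{fact:examples}
Conant-independence is symmetric in $\NSOP_1$ theories and in free amalgamation theories. The latter include Fra\"iss\'e limits of free amalgamation classes in finite relational languages.
\end{fact}

\section{An amalgamation lemma and a tree property}

The proof of \cite[Theorem 6.2]{GFA} closes a $4$-cycle by using invariance to move the endpoint of a path. We record this step in general form. It is the only place where we use symmetry.

\begin{lemma}\label{lem:theta}
Suppose $\cind$ is symmetric. Let $(b_i^0\ldots b_i^{k-1})_{i<\omega}$ be a coheir sequence over $M$, let $a$ be a tuple, and let $c^0\equiv_M\cdots\equiv_M c^{k-1}$. For $j<k$, let $\pi_j(x,y_j)$ and $\rho_j(y_j,z)$ be partial types over $M$ such that $\pi_j(a,b^j_i)$ and $\rho_j(b^j_i,c^j)$ hold for all $i$. Then
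$$\bigcup_{j<k}\pi_j(x,y_j)\cup\rho_j(y_j,z)$$
is consistent.
\end{lemma}

\begin{proof}
By compactness we may assume that the $\pi_j,\rho_j$ are formulas and the tuples are finite. Write $\bar c=c^0\ldots c^{k-1}$ and $\bar b_i=b^0_i\ldots b_i^{k-1}$. By Ramsey's theorem and compactness, we may replace $(\bar b_i)$ by an $Ma\bar c$-indiscernible sequence which has the same type over $M$ and satisfies the same hypotheses. Then $a\bar c\cind_M\bar b_0$ by Fact \ref{fact:coheir}, so $\bar b_0\cind_M a\bar c$.

Thus the formula $\bigwedge_j\pi_j(a,y_j)\wedge\rho_j(y_j,c^j)$ is consistent along some invariant Morley sequence $(a_i\bar c_i)_{i<\omega}$ over $M$ with $a_0\bar c_0=a\bar c$. In particular, for every $j$,
$$\models\exists y_j\,(\pi_j(a_1,y_j)\wedge\rho_j(y_j,c^j)).$$
Since $\tp(a_1/M\bar c)$ extends to an $M$-invariant type, we have $c^j\equiv_{Ma_1}c^0$. So the displayed statement holds with $c^0$ in place of $c^j$, and we may take $x=a_1$, $z=c^0$.
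\end{proof}

The configuration produced consists of $k$ paths of length two with common endpoints, that is, a theta graph. This gives the following property its name.

\begin{definition}\label{def:tp}
The theory $T$ has $\TP_\theta$ if there are $2\leq k<\omega$, formulas $\varphi(x,y)$ and $\psi_j(y,z)$ for $j<k$, and tuples $(b_\eta,c_\eta)_{\eta\in k^{<\omega}}$ such that:
\begin{enumerate}
\item[(i)] $\{\varphi(x,b_{\sigma|n})\}_{n<\omega}$ is consistent for every $\sigma\in k^\omega$;
\item[(ii)] $\psi_j(b_\nu,c_\eta)$ holds whenever $\nu\unrhd\eta^\frown\langle j\rangle$;
\item[(iii)] $\bigwedge_{j<k}\varphi(x,y_j)\wedge\psi_j(y_j,z)$ is inconsistent.
\end{enumerate}
Otherwise $T$ is $\NTP_\theta$.
\end{definition}

For $k=2$ this is an instance of $\SOP_2$ in which one tuple $c_\eta$ witnesses all inconsistencies between the two subtrees above $\eta$. Clearly a reduct of an $\NTP_\theta$ theory is $\NTP_\theta$.

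\begin{proposition}\label{prop:sop4}
$\SOP_4$ implies $\TP_\theta$.
\end{proposition}

\begin{proof}
Let $R$ have no $4$-cycles, with a chain $(a_q)_{q\in\Q}$. Choose rationals $l_\eta,t_\eta,r_\eta$ for $\eta\in2^{<\omega}$ with
$$l_\eta<l_{\eta0}<r_{\eta0}<t_\eta<l_{\eta1}<r_{\eta1}<r_\eta.$$
Let $b_\eta=a_{l_\eta}a_{r_\eta}$ and $c_\eta=a_{t_\eta}$. Take $\varphi(x,uv)=R(u,x)\wedge R(x,v)$, $\psi_0(uv,z)=R(v,z)$ and $\psi_1(uv,z)=R(z,u)$. Conditions (i) and (ii) are immediate, and a solution to (iii) would give a $4$-cycle $x,v_0,z,u_1$.
\end{proof}

The next lemma adapts the Skolemization argument of Chernikov and Ramsey \cite[Proposition 5.6]{CR}.

\begin{lemma}\label{lem:model}
Let $\varphi,\psi_0,\ldots,\psi_{k-1}$ witness $\TP_\theta$. Then there are a model $M$ containing their parameters, a tuple $a$, an $Ma$-indiscernible coheir sequence $(b_i)$ over $M$, and global $M$-invariant types $q_0,\ldots,q_{k-1}$ with the same restriction to $M$, such that $\models\varphi(a,b_i)$ and $\psi_j(b_i,z)\in q_j$ for all $i,j$.
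\end{lemma}

\begin{proof}
Name the parameters, pass to a Skolemization $T^*$, and let $\lambda=(2^{|T^*|})^+$. By compactness we may take the tree to be indexed by $k^{<\lambda}$. We choose nodes $\eta_n$ and tuples $d_n=e_nc_n^0\ldots c_n^{k-1}$ for $n<\omega$, starting with $\eta_0=\emptyset$.

Given $\eta_n$ and $d_{<n}$, walk up the tree from $\eta_n$, taking unions at limit stages. At a node $\nu$, if the $T^*$-type of $c_\nu$ over $d_{<n}$ has occurred exactly $j$ times earlier in this walk, move to $\nu^\frown\langle j\rangle$. Stop after the first move with $j=k-1$. There are fewer than $\lambda$ types, so the walk stops at a node $\eta_{n+1}\in k^{<\lambda}$. Let $c_n^0,\ldots,c_n^{k-1}$ be the $k$ tuples met, in order, which realize the last type seen, and let $e_n=b_{\eta_{n+1}}$. Then:
\begin{enumerate}
\item[(a)] the set of all $\varphi(x,e_n)$ is consistent;
\item[(b)] $\psi_j(e_{n'},c_n^j)$ holds for $n\leq n'$;
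\item[(c)] $c_n^0,\ldots,c_n^{k-1}$ have the same $T^*$-type over $d_{<n}$.
\end{enumerate}

Extract a $T^*$-indiscernible sequence with these properties, indexed by $\omega+\omega^*$. Let $M$ be the Skolem hull of its first $\omega$ terms. Let $(b_i)_{i<\omega}$ list the remaining $e_n$ from the top down. This is a coheir sequence over $M$. By (a), Ramsey's theorem and an automorphism over $M$, there is $a$ as required. Let $q_j$ be the average type, in the original language, of $(c^j_n)_{n<\omega}$ along a fixed nonprincipal ultrafilter. These types agree on $M$ by (c), and $\psi_j(b_i,z)\in q_j$ by (b).
\end{proof}

\begin{theorem}\label{thm:tree}
If Conant-independence is symmetric, then $T$ is $\NTP_\theta$.
\end{theorem}

\begin{proof}
Otherwise apply Lemma \ref{lem:model}, and let $c^j$ realize $q_j$ over $M(b_i)_{i<\omega}$. Lemma \ref{lem:theta}, with $b_i^j=b_i$, $\pi_j=\varphi$ and $\rho_j=\psi_j$, contradicts (iii).
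\end{proof}

We now identify the part of symmetry that $\NTP_\theta$ expresses.

\begin{theorem}\label{thm:char}
The following are equivalent.
\begin{enumerate}
\item $T$ is $\NTP_\theta$.
\item Whenever $a\cind_M b$, every $p(z)\in S(M)$ has an extension $p'\in S(Ma)$ such that $p'\cup q|_{Mb}$ is consistent for every global $M$-invariant $q\supseteq p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). Suppose $T$ has $\TP_\theta$ and apply Lemma \ref{lem:model}. Then $a\cind_M b_0$ by Fact \ref{fact:coheir}. Let $p'$ be given by (2) for $p=q_0|_M$. For each $j$, the formula $\psi_j(b_0,z)$ is consistent with $p'$. So $p'$ contains $\exists y\,(\varphi(a,y)\wedge\psi_j(y,z))$ for every $j$, contradicting (iii).

(1)$\Rightarrow$(2). Take a variable $y_q$ for each invariant $q\supseteq p$. Consider the conditions
$$xy_q\equiv_M ab,\qquad z\models q|_{My_q},$$
which form a partial type over $M$. If they have a solution, we may assume that $x=a$, and then $p'=\tp(z/Ma)$ works.

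Otherwise compactness gives invariant $q_0,\ldots,q_{k-1}\supseteq p$ and formulas $\varphi(x,b)\in\tp(a/Mb)$ and $\psi_j(b,z)\in q_j$ satisfying (iii). We may assume $k\geq 2$ and that $b$ is finite. Since $\varphi(x,b)$ does not Conant-divide, it is consistent along the Morley sequences of some $M$-invariant $r\supseteq\tp(b/M)$.

We build finite trees satisfying (ii) in which each branch, read from leaf to root, begins a Morley sequence in $r$. Start with a single node. Given such a tree $\mathcal T$, let $c^j\models q_j|_{M\mathcal T}$. By invariance, $\psi_j(b_\nu,c^j)$ holds at every node $\nu$. Fix $c\models p$, and let $\mathcal T_j$ be the image of $\mathcal T$ under an automorphism over $M$ taking $c^j$ to $c$. Place $\mathcal T_j$ above $\langle j\rangle$, let $c_\emptyset=c$, and let $b_\emptyset\models r|_{M\mathcal T_0\ldots\mathcal T_{k-1}}$. This increases the height by one, so compactness gives $\TP_\theta$.
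\end{proof}

\section{Directed graphs without short cycles}

Call a directed graph \emph{admissible} if it has no directed cycle of length $1$, $2$ or $3$. A \emph{clique} is a finite, possibly empty, set of pairwise adjacent vertices. In an admissible graph every clique is linearly ordered by $\to$. We regard linear orders as admissible graphs.

We will apply Lemma \ref{lem:theta} over a base consisting of part of the graph. That base must be a model, so we attach tuples to all cliques, in the manner of Ehrenfeucht--Mostowski models. For a family $(c_\sigma)$ indexed by cliques and a set $K$ of vertices, write $c[K]=(c_\sigma)_{\sigma\subseteq K}$.

\begin{definition}
A \emph{system} is a family $\mathbf a=(a_s)$ of tuples, indexed by the finite subsets of $\Q$, such that $a[s]\equiv a[s']$ whenever $|s|=|s'|$. A \emph{copy} of $\mathbf a$ on an admissible graph $H$ is a family $(c_\sigma)$, indexed by the cliques of $H$, such that $c[\sigma]\equiv a[s]$ whenever $|\sigma|=|s|$. In both cases, entries are matched using the order isomorphism. We call $H$ \emph{good} if every system has a copy on $H$.
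\end{definition}

We use the following observations.

\begin{enumerate}
\item[(G1)] The copies of $\mathbf a$ on $H$ are the realizations of a partial type. So $H$ is good if its finite induced subgraphs are. In particular, linear orders are good. Any two copies on a linear order have the same type.
\item[(G2)] If $H$ has a homomorphism to a good graph, then $H$ is good. Indeed, a homomorphism is an order isomorphism on each clique, so copies pull back.
\item[(G3)] Let $(d_s)$ be any family indexed by the finite subsets of $\Q$, with the length of $d_s$ depending only on $|s|$. By Ramsey's theorem and compactness there is a system $\mathbf d'$ such that any formula true of $d[s]$ for all $s$ of a given size is true of $d'[s]$.
\item[(G4)] To check goodness, it suffices to consider systems in which each $a[s]$ enumerates a model. To see this, enlarge $a_s$ to the Skolem hull of $a[s]$, enumerated by terms, and apply (G3) in the Skolemization.
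\end{enumerate}

Let $H^+$ be obtained from $H$ as follows. Replace each vertex $v$ by a copy $\hat v$ of $\Q$, with all edges from $\hat u$ to $\hat v$ when $u\to v$. Then add a bottom copy of $\Q$ with edges to all other vertices, and a top copy with edges from all other vertices. If $H$ is admissible, so is $H^+$.

\begin{lemma}\label{lem:plus}
If $H$ is good, then so is $H^+$.
\end{lemma}

\begin{proof}
Let $c$ be a copy of $\mathbf a$ on the linear order $\Q^+$. For finite $s\subseteq\Q$, let $d_s$ list those $c_\sigma$ for which $\{q\in\Q:\sigma\cap\hat q\neq\emptyset\}=s$. Then $\mathbf d$ is a system, and a copy of $\mathbf d$ on $H$ is, after reindexing, a copy of $\mathbf a$ on $H^+$.
\end{proof}

The main case is the following graph $D_n$. Its vertices are $w$ and
$$p_1<g_1<m_1<p_2<g_2<m_2<\cdots<p_n<g_n<m_n.$$
There is an edge $u\to v$ whenever $u<v$, except that no $p_h$ is joined to a later $m_{h'}$. In addition, $m_h\to w\to p_h$ for each $h$. A short directed cycle would have to pass through $w$, and there is none, so $D_n$ is admissible.

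\begin{lemma}\label{lem:Dn}
If $\cind$ is symmetric, then every $D_n$ is good.
\end{lemma}

\begin{proof}
The graph $D_0$ is a point. Suppose $D_{n-1}$ is good. Sending $p_n,g_n$ into the top copy of $\Q$ gives a homomorphism $D_n-m_n\to D_{n-1}^+$. So $D_n-m_n$ is good, and hence so is $E=(D_n-m_n)^+$. Write $\hat m_0$ and $\top$ for the bottom and top copies of $\Q$ in $E$, and let
$$A=\hat m_0\cup\cdots\cup\hat m_{n-1}\cup\top.$$
Let $P$ contain one vertex from each $\hat p_h$. Choose an increasing sequence $(w^i)_{i<\omega}$ in $\hat w$ and a decreasing sequence $(g_h^i)_{i<\omega}$ in each $\hat g_h$. Put
$$B_i^0=\{w^i\},\qquad B_i^1=\{g_1^i,\ldots,g_n^i\},\qquad B^j=\bigcup_i B_i^j.$$
Both $A\cup B^0$ and $A\cup B^1$ are linearly ordered in $E$. With a new vertex $m$, they embed in the linear order $\Lambda$ given by
$$\hat m_0<\{g_1^i\}_i<\hat m_1<\cdots<\hat m_{n-1}<\{g_n^i\}_i<m<\{w^i\}_i<\top.$$

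Fix a system $\mathbf a$ as in (G4). Let $c$ be a copy on $E$ and $c'$ a copy on $\Lambda$. By (G1) we may assume $c[A]=c'[A]$. This tuple enumerates a directed union of models, hence a model $M$. Set
$$a=c'[A\cup\{m\}],\qquad b_i^j=c'[A\cup B_i^j].$$

\begin{claim}
$(b_i^0b_i^1)_{i<\omega}$ is a coheir sequence over $M$.
\end{claim}

\begin{proof}
The sequence $(B_i^0B_i^1)_i$ is indiscernible over $A$ in the order $\Lambda$, which gives indiscernibility over $M$. A formula in the type of $b_i^0b_i^1$ over $M$ and the earlier terms involves a finite set $F$ of vertices, taken from $A$ and the $B^j_{i'}$ with $i'\leq i$. No point of $F$ lies between $\hat m_{h-1}$ and $g_h^i$, or between $w^i$ and $\top$. So we can move each $g_h^i$ into $\hat m_{h-1}$, and $w^i$ into $\top$, without changing the order type of $F$. This fixes the parameters and gives a realization of the formula in $M$.
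\end{proof}

For $j=0,1$, (G1) gives an automorphism $f_j$ over $M$ taking $c[A\cup B^j]$ to $c'[A\cup B^j]$. Let $e^j=f_j(c[A\cup P])$, so that $e^0\equiv_M e^1$.

Let $D$ be the graph on $A\cup P\cup B_0^0\cup B_0^1\cup\{m\}$ whose edges are those of $E$ together with the edges of $\Lambda$ at $m$. It embeds in $D_n^+$, so it is admissible, and it contains $D_n$ with $m_n=m$. There are no edges between $m$ and $P$, nor between $B_0^0$ and $B_0^1$. So every clique of $D$ lies in one of the four sets
\begin{equation}\label{eq:sides}
A\cup\{m\}\cup B_0^j,\qquad A\cup B_0^j\cup P\qquad(j=0,1).
\end{equation}

Let $\pi_j(x,y_j)$ say that $x$ and $y_j$ are the restrictions to $A\cup\{m\}$ and $A\cup B_0^j$ of a copy of $\mathbf a$ on $A\cup\{m\}\cup B_0^j$ extending $c[A]$. Let $\rho_j(y_j,z)$ say the same for the restrictions to $A\cup B_0^j$ and $A\cup P$ of a copy on $A\cup B_0^j\cup P$. As projections of partial types, these are partial types over $M$. Identifying $B_i^j$ with $B_0^j$, the copy $c'$ witnesses $\pi_j(a,b_i^j)$, and the copy $f_j(c)$ witnesses $\rho_j(b_i^j,e^j)$.

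Lemma \ref{lem:theta} with $k=2$ now gives copies on the four sets in \eqref{eq:sides} which agree on $A\cup\{m\}$, on $A\cup B_0^0$, on $A\cup B_0^1$ and on $A\cup P$. Any two of the four sets intersect in one of these or in $A$. So the union of the copies is a copy on $D$, and it restricts to a copy on $D_n$.
\end{proof}

To pass to arbitrary graphs we use a cover similar to the helix covers of \cite{Mal,Approx}.

\begin{theorem}\label{thm:graphs}
If Conant-independence is symmetric, then every admissible graph is good. In particular, every admissible graph maps to every definable relation with an infinite chain.
\end{theorem}

\begin{proof}
By (G1) it suffices to treat finite nonempty $H$. We induct on the least size of a set of vertices whose removal leaves no directed cycle.

First suppose $H-v$ is acyclic. List it as $u_1,\ldots,u_n$ with all edges increasing. Send $v$ to $w$. Send $u_h$ to $p_h$ if $v\to u_h$, to $m_h$ if $u_h\to v$, and to $g_h$ otherwise. Since $H$ has no directed triangle, this is a homomorphism to $D_n$. So $H$ is good by Lemma \ref{lem:Dn}.

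Now let $S\cup\{v\}$, with $v\notin S$, be a smallest set whose removal makes $H$ acyclic, and let $U=H-S$. By the previous paragraph, $U$ is good. Define a graph $\tilde H$ on $S\sqcup(U\times\Q)$. Edges with an endpoint in $S$ are pulled back from $H$, and
$$(u,q)\to(u',q')\quad\text{if and only if}\quad u\to u'\text{ and }q<q'.$$
Then $\tilde H$ is admissible, since it has a homomorphism to $H$, and $\tilde H-S$ is acyclic. By induction and (G1), any given system $\mathbf a$ has a copy $c$ on $\tilde H$.

If $\sigma$ is a clique of $H$ with $\sigma\cap U=\{u_1\to\cdots\to u_l\}$, and $t=\{q_1<\cdots<q_l\}$, then
$$\sigma^t=(\sigma\cap S)\cup\{(u_1,q_1),\ldots,(u_l,q_l)\}$$
is a clique of $\tilde H$ isomorphic to $\sigma$. Let $d_t=(c_{\sigma^t})_\sigma$, where $\sigma$ ranges over the cliques of $H$ with $|\sigma\cap U|=|t|$. Apply (G3) to obtain a system $\mathbf d'$, and let $e$ be a copy of $\mathbf d'$ on $U$. Define $c^*_\sigma$ to be the $\sigma$-entry of $e_{\sigma\cap U}$.

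Fix $\sigma$. The position of $c^*[\sigma]$ inside $e[\sigma\cap U]$ is the position of $c[\sigma^t]$ inside $d[t]$. For every $t$ of size $|\sigma\cap U|$, the tuple $c[\sigma^t]$ has the type of $a[s]$ with $|s|=|\sigma|$. By (G3), so does $c^*[\sigma]$. Thus $c^*$ is a copy of $\mathbf a$ on $H$.

For the last assertion, take a chain $(a_q)_{q\in\Q}$ which is indiscernible over the parameters of the relation. Let $a_\emptyset$ be these parameters, let $a_{\{q\}}=a_q$, and let all other $a_s$ be empty. Take a copy on $H$, and move $c_\emptyset$ to $a_\emptyset$ by an automorphism.
\end{proof}

\section{Some examples}

Our first example is a two-colored variant of the generic incidence structures of Conant and Kruckman \cite{CK}.

\begin{example}\label{ex:tree}
(An $\omega$-categorical $\NSOP_4$ theory with $\TP_\theta$.) The language has unary predicates $X,Y_0,Y_1,Z$, binary relations $E,S$, and a binary function $\ell$. Elements of $Y_j$ are \emph{points of color $j$}, elements of $X\cup Z$ are \emph{blocks}, and elements of $Z$ are \emph{lines}. Adjacency refers to $E$. A \emph{critical pair} consists of two distinct blocks, at least one of them a line. Let $T_0$ be the following universal theory.
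\begin{enumerate}
\item The four predicates partition the universe, $E$ and $S$ are symmetric, and $E$ only joins points to blocks.
\item If $y$ is a common neighbor of a critical pair $u,v$, then $S(u,v)\leftrightarrow Y_0(y)$.
\item If $y_0\in Y_0$ and $y_1\in Y_1$ are adjacent to a line $z$, then $\ell(y_0,y_1)=z$. In all other cases $\ell(u,v)=u$.
\end{enumerate}
A \emph{bad square} is a critical pair together with a common neighbor of each color. By (2), models have no bad squares. Conversely, a graph on points and blocks with no bad square expands to a model: define $\ell$ by (3), and let $S$ mean having a common neighbor in $Y_0$.

More generally, let $U$ be a union of models $U_i$, any two meeting in a common substructure, with no new edges. Suppose that:
\begin{enumerate}
\item[(a)] $U$ has no bad square;
\item[(b)] a line adjacent to two points of $U_i$ of different colors lies in $U_i$;
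\item[(c)] axiom (2) holds for critical pairs in $U_i$ and all $y\in U$.
\end{enumerate}
Then $U$ expands to a model with every $U_i$ as a substructure. We keep $S$ on pairs lying in some $U_i$, and otherwise use the recipe above.

\emph{Amalgamation.} Let $U=U_1\cup U_2$ with $U_1\cap U_2=U_0$. If two elements of one factor have a common neighbor outside it, then both lie in $U_0$ and all three lie in the other factor. This gives (b) and (c). By (c), the critical pair of a bad square has one member in $U_1\setminus U_0$ and one in $U_2\setminus U_0$. Its two points then lie in $U_0$, and so does its line, a contradiction. Hence the finite models of $T_0$ form a Fra\"iss\'e class. Since $n$ elements generate at most $n+n^2$, the theory $T$ of the limit is $\omega$-categorical with quantifier elimination.

\emph{$T$ has $\TP_\theta$.} Take distinct points $y_\eta^j\in Y_j$ and lines $c_\eta$ for $\eta\in2^{<\omega}$, and elements $a_\sigma\in X$ for $\sigma\in2^\omega$. Join $a_\sigma$ to $y^0_\eta$ and $y^1_\eta$ when $\eta\lhd\sigma$. Join $c_\eta$ to $y^j_\nu$ when $\nu\unrhd\eta^\frown\langle j\rangle$. If $y^0_\nu$ and $y^1_\mu$ are adjacent to $c_\eta$, then $\nu,\mu$ are incomparable with meet $\eta$, so these points have no other common neighbor. Thus there is no bad square, and the graph embeds in $\mathbb M$. Definition \ref{def:tp} holds with $k=2$, $b_\eta=y_\eta^0y_\eta^1$, and
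\begin{align*}
\varphi(x,y^0y^1)&=X(x)\wedge E(x,y^0)\wedge E(x,y^1),\\
\psi_j(y^0y^1,z)&=Z(z)\wedge Y_j(y^j)\wedge E(y^j,z),
\end{align*}
since a solution to (iii) would contain a bad square.

\emph{$T$ is $\NSOP_4$.} Let $(a_i)_{i<\omega+4}$ be indiscernible. It suffices to find a $4$-cycle for $\tp(a_0a_1)$, as parameters can be appended to the $a_i$. For $s\subseteq\{0,1,2,3\}$, let $N_s$ be generated by $(a_i)_{i<\omega}$ and $(a_{\omega+j})_{j\in s}$. Increasing maps between such sets $s$ induce isomorphisms. Moreover,
\begin{equation}\label{eq:meet}
N_{01}\cap N_{12}=N_1,\qquad N_{12}\cap N_{23}=N_2,\qquad N_{01}\cap N_{23}=N_\emptyset.
\end{equation}
Indeed, given an equation between terms for the two sides, indiscernibility lets us replace the infinite indices belonging only to the first side by large finite ones. It follows that $N_0\cap N_1=N_1\cap N_2=N_\emptyset$.

Take copies $U_i$ of $N_{01}$ for $i\in\mathbb Z/4$, called \emph{sides}. Identify the copy of $N_1$ in $U_{i-1}$ with the copy of $N_0$ in $U_i$, and call it $B_i$. Let $A$ be the common copy of $N_\emptyset$, and $U=\bigcup U_i$. Then $U_{i-1}\cap U_i=B_i$ and $U_i\cap U_{i+2}=A$. Any three sides are consecutive. By \eqref{eq:meet}, their union has an injection into $\mathbb M$ which takes them isomorphically to $N_{01},N_{12},N_{23}$.

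An instance of (b) or (c) involves three pairs of elements, each lying in a side. So it follows by applying such an injection. The same argument excludes a bad square whose edges are covered by three sides.

In any remaining bad square, the four edges lie in four different sides, each in exactly one. Each vertex then lies in two sides, hence in some $B_i$. No vertex lies in $A$, since an edge at such a vertex would lie in some $B_i$, hence in two sides. So the square has one vertex in each $B_i\setminus A$, in cyclic order. In particular, some line $z\in B_i\setminus A$ is adjacent to points $y\in B_{i-1}$ and $y'\in B_{i+1}$ of different colors. By indiscernibility, the copies of $z$ in $N_1$ and $N_2$ are both adjacent to the copy of $y$ in $N_0$ and to the copy of $y'$ in $N_3$. By (3) they are equal, so they lie in $N_\emptyset$. This contradicts $z\notin A$.

Thus $U$ expands to a model of $T_0$, which embeds in $\mathbb M$. By quantifier elimination, the copies of $a_\omega$ in $B_0,\ldots,B_3$ form the required cycle.
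\end{example}

\begin{example}\label{ex:reduct}
(Symmetry is not preserved under reducts.) Consider structures partitioned into $C,D,Y$, with a graph $E$ having no edges inside the parts. They carry a function $f$ which is a fixed-point-free involution on $C$ and the identity elsewhere. We require, for $c\in C$, $d\in D$ and $y\in Y$:
\begin{enumerate}
\item $d$ is adjacent to at most one of $c,f(c)$;
\item $y$ is adjacent to both or neither of $c,f(c)$;
\item if $y$ is adjacent to $c$ and $d$, then $d$ is adjacent to $c$ or $f(c)$.
\end{enumerate}
Expand by a predicate $Q\subseteq C$ containing exactly one element of each pair $c,f(c)$. The expanded structures have a \emph{canonical amalgam}: take the disjoint union over the base, and join two elements lying in no common factor exactly when one is in $D$ and the other in $Q$. Conditions (1)--(3) are preserved. Let $T^+$ be the theory of the Fra\"iss\'e limit, and let $T$ be its reduct without $Q$. The predicate $Q$ can be extended along any extension of the unexpanded structures. So $T$ is the theory of their Fra\"iss\'e limit, and both theories eliminate quantifiers.

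\emph{In $T^+$, Conant-independence is symmetric.} We show that for substructures $A,B\supseteq M$, we have $A\cind_M B$ if and only if $A\cap B=M$. If $b\in (A\cap B)\setminus M$, then $x=b$ Conant-divides. Conversely, suppose $A\cap B=M$ and $\tp(A/B)$ implies a disjunction of Conant-dividing formulas, with parameters in a substructure $B'\supseteq B$. Moving $A$ over $B$, we may assume $A\cap B'=M$. Then $A$ satisfies one of the disjuncts. Canonically amalgamate $\omega$ copies of $AB'$ over $A$. The resulting copies of $B'$ are canonically amalgamated over $M$, so they form a Morley sequence in the $M$-invariant type given by canonical amalgamation. The disjunct is consistent along this sequence, a contradiction.

\emph{In $T$, it is not.} Extend a model $M$ by $c,f(c),d,y$, adding only the edges $yc$, $yf(c)$, $yd$ and $dc$. Then $c\equiv_M f(c)$. If $(c_id_i)$ is an invariant Morley sequence over $M$ starting with $cd$, then $d_1$ is adjacent to both or neither of $c,f(c)$, and so to neither by (1). By (3), the formula $Y(x)\wedge E(x,c)\wedge E(x,d)$ Conant-divides. So $y\cind_M cd$ fails.

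On the other hand, take distinct $y_i\in Y$ with $y_0=y$, each adjacent to $c,f(c),d$ and to nothing in $M$. By quantifier elimination, $(y_i)$ is $Mcd$-indiscernible and has the same type over $M$ as any coheir sequence in $\tp(y/M)$. So $cd\cind_M y$ by Fact \ref{fact:coheir}.
\end{example}

\section{Symmetry and the $\NSOP_n$ hierarchy}

Let $T_{\mathrm{ad}}$ be the theory of the Fra\"iss\'e limit of the finite admissible graphs. This is a free amalgamation class, so $T_{\mathrm{ad}}$ has symmetric Conant-independence by Fact \ref{fact:examples}. Its edge relation has an infinite chain, and only admissible graphs map to it. Thus $T_{\mathrm{ad}}$ has $\SOP_3$, and the class of graphs in Theorem \ref{thm:graphs} cannot be enlarged.

\begin{theorem}
The following inclusions hold and are strict:
$$\NSOP_3\subsetneq\{T:\ \cind\text{ is symmetric}\}\subsetneq\NTP_\theta\subsetneq\NSOP_4.$$
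Moreover, there is an $\omega$-categorical $\NSOP_4$ theory no expansion of which has symmetric Conant-independence.
\end{theorem}

\begin{proof}
The inclusions follow from Facts \ref{fact:123} and \ref{fact:examples}, Theorem \ref{thm:tree} and Proposition \ref{prop:sop4}. They are strict by $T_{\mathrm{ad}}$, the reduct in Example \ref{ex:reduct}, and Example \ref{ex:tree}, respectively. Every expansion of the last example still has $\TP_\theta$, so Theorem \ref{thm:tree} applies to it.
\end{proof}

In particular, the answer to \cite[Problem 6.4]{GFA} is negative, even allowing expansions. One might hope to repair that problem by replacing $\NSOP_4$ with another dividing line. But any property defined by omitting a configuration of formulas passes to reducts, so by Example \ref{ex:reduct} no such property is equivalent to symmetry.

We turn to the consequences of Theorem \ref{thm:graphs}.

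\begin{corollary}
If Conant-independence is symmetric, then $T$ is $\NSOP_r$ for every real $r>3$.
\end{corollary}

\begin{proof}
For $r>3$, the graph on $\mathbb R/r\mathbb Z$ defining $\NSOP_r$ is admissible.
\end{proof}

The encoding of graphs in the next proof follows the examples in \cite{Bai26}.

\begin{corollary}
Suppose Conant-independence is symmetric. If $R$ witnesses $\SOP_3$, then $\varphi(x,yz)=R(y,x)\wedge R(x,z)$ is $\PM$. Consequently, $T$ is either $\NSOP_1$ or $\PM$, and is either simple or $\TP_2$.
\end{corollary}

\begin{proof}
Given a finite graph $\Gamma$, take vertices $y_v,z_v$ for $v\in\Gamma$ and $x_C$ for each clique $C$. Add edges $y_v\to x_C\to z_v$ for $v\in C$, and $z_u\to y_v$ for distinct non-adjacent $u,v$. Every directed cycle has length divisible by three. A directed triangle $y_v\to x_C\to z_u\to y_v$ would put distinct non-adjacent vertices in $C$. So this graph is admissible, and maps to $R$.

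Let $b_v$ be the image of $y_vz_v$. The image of $x_C$ realizes $\{\varphi(x,b_v)\}_{v\in C}$. For distinct non-adjacent $u,v$, a realization of $\varphi(x,b_u)\wedge\varphi(x,b_v)$ would give a $3$-cycle for $R$. Hence $\varphi$ is $\PM$, and the first dichotomy follows from Fact \ref{fact:123}.

Complete multipartite graphs show that $\PM$ implies $\TP_2$. An $\NSOP_1$ theory without $\TP_2$ is simple, by Shelah's theorem that a non-simple theory has $\TP_1$ or $\TP_2$ \cite{Sh90}. This gives the second dichotomy.
\end{proof}

This answers the first question of \cite[Problem 6.3]{GFA}; the second is already settled by \cite{Che26}. Both corollaries also hold for reducts of theories with symmetric Conant-independence.

We have shown that $\NTP_\theta$ is strictly stronger than $\NSOP_4$. We do not know the same for the conclusion of Theorem \ref{thm:graphs}, and we leave two questions open.

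\begin{problem}
Is every admissible graph good in every $\NTP_\theta$ theory? In every $\NSOP_4$ theory?
\end{problem}

\begin{problem}
Does every $\NTP_\theta$ theory have an expansion with symmetric Conant-independence?
\end{problem}

A positive answer to the last problem would show that Theorem \ref{thm:tree} gives the strongest consequence of symmetry that is preserved under reducts.

\begin{thebibliography}{99}
\bibitem{Bai26} M. Bailetti, \emph{Toward a new dichotomy in NSOP theories}, arXiv:2611.36324.
\bibitem{Che26} A. Chernikov, \emph{$\SOP_2=\SOP_3$}, arXiv:2608.13291.
\bibitem{CR} A. Chernikov and N. Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. 16 (2016).
\bibitem{Co} G. Conant, \emph{An axiomatic approach to free amalgamation}, J. Symb. Log. 82 (2017).
\bibitem{CK} G. Conant and A. Kruckman, \emph{Independence in generic incidence structures}, J. Symb. Log. 84 (2019).
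\bibitem{KR} I. Kaplan and N. Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. 22 (2020).
\bibitem{Mal} M. Malliaris, \emph{Edge distribution and density in the characteristic sequence}, Ann. Pure Appl. Logic 162 (2010).
\bibitem{MG} A. Miguel-G\'omez, \emph{Abstract independence relations in neostability theory}, arXiv:2511.07333.
\bibitem{NSOP2} S. Mutchnik, \emph{On $\NSOP_2$ theories}, arXiv:2206.08512.
\bibitem{GFA} S. Mutchnik, \emph{Conant-independence and generalized free amalgamation}, arXiv:2210.07527.
\bibitem{Approx} S. Mutchnik, \emph{Approximations of the strict order property}, arXiv:2509.14517.
\bibitem{Appl} S. Mutchnik, \emph{Some applications of the real strict order property hierarchy}, arXiv:2606.28740.
\bibitem{Sh90} S. Shelah, \emph{Classification theory and the number of non-isomorphic models}, 2nd ed., North-Holland, 1990.
\bibitem{Sh96} S. Shelah, \emph{Toward classifying unstable theories}, Ann. Pure Appl. Logic 80 (1996).
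\end{thebibliography}

\end{document}
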